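# A short completeness proof for λ-superposition, with two necessary corrections

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Bentkamp, Blanchette, Tourret, Vukmirović and Waldmann [1] introduced Boolean-free λ-superposition. Their main theorem (Theorems 54 and 55) states that the calculus is statically and dynamically refutationally complete for Henkin semantics. Throughout, "printed" and all numbering refer to the arXiv version of [1].

Theirs is the simplest earlier proof I know. It passes through three logics in 21 lemmas and theorems. It imports first-order completeness [2], lemmas on λ-free superposition [3], and a saturation framework [4]. Its central higher-order step, Lemma 38, adds a nondeterministic choice operator to the λ-calculus, proves termination with the computability path order [5], applies Kőnig's lemma, and inducts on a triple of measures. Later work treats richer calculi [6, 7]; the proof in [7] has six levels.

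This paper makes two contributions.

**A direct proof.** The proof has two parts.

- Two short structural inductions replace Lemma 38, and the Henkin model is then a quotient of the ground terms (Section 3).
- One minimal-counterexample argument, applied to the whole derivation, replaces ground completeness, the lifting theorem, and the passage from static to dynamic completeness (Section 4).

The proof uses no result of [1–7]. It assumes only βη-normal forms, well-foundedness of multiset orders, and one textbook fact [8]: a terminating ground rewrite system is confluent if no left side occurs in the left side of another rule.

**A correction of the statement.** The theorem is false exactly as printed, because two side conditions each omit a boundary case. Section 5 gives a finite, saturated, unsatisfiable clause set without the empty clause for each omission. One of these uses the Knuth–Bendix order proposed in [1] itself. I know of no earlier report of either defect.

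I therefore prove the theorem with these two cases restored. Everything else retains the generality of [1]: polymorphism, term orders, selection, and the entire redundancy criterion, including subsumption.

**Credit.** The candidate rewrite system and the minimal counterexample are due to Bachmair and Ganzinger [2]. The term model, the lifting to FluidSup, and the use of ArgCong at variables follow [1]. Choosing subsumption-minimal clauses follows [4]. The inductions of Section 3 are in the spirit of Tait's method [9] and Milner's context lemma [10].

## 2. The theorem

Apart from the two marked amendments, the definitions are those of [1].

### Logic

Terms are βη-classes of typed λ-terms with rank-1 polymorphism. Their structure is that of their η-short β-normal forms. We suppress type arguments of symbols. The signature contains a nullary type constructor and the symbols

e : Πα. α and diff : Πα,β. (α→β) → (α→β) → α.

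A clause is a finite multiset of literals s ≈ t and s ≉ t, whose sides are unordered. We write ≐ for either sign and ⊥ for the empty clause. *Ground* means without type variables or free term variables. The set of ground instances of the clauses in N is 𝒢(N).

An interpretation provides:

- a collection of nonempty domains;
- an operation on domains for each type constructor, where → yields a set of functions between its arguments;
- a value for each symbol at each tuple of domains;
- a value for each λ-expression under each valuation ξ.

Application denotes function application. The interpretation is *proper* if always ⟦λx.t⟧ξ(a) = ⟦t⟧ξ[x↦a]. A *model* of a clause set is a proper interpretation that makes its clauses true under all valuations.

The *green subterms* of t are t itself and, if t = f u₁…uₙ for a symbol f, the green subterms of the uᵢ. We write s⟨u⟩ for a green occurrence of u. The green subterms of a literal or clause are those of its sides.

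A term is *fluid* if it is an applied variable, or a λ-expression with an instance that is not a λ-expression. A variable is *deep* in a clause if it occurs inside a λ-expression or inside an argument of an applied variable.

### Parameters

The relations ≻ and ≿ are defined on terms, literals and clauses, and ⪰ is the reflexive closure of ≻. For every grounding θ, X ≻ Y implies Xθ ≻ Yθ, and X ≿ Y implies Xθ ⪰ Yθ.

On ground terms, ≻ is a well-founded total order such that s⟨u⟩ ⪰ u, and u ≻ v implies s⟨u⟩ ≻ s⟨v⟩. Ground literals are ordered in the standard way: by larger side, then by sign (negative is larger), then by smaller side. Ground clauses are ordered as multisets.

A *maximal term* of a clause C is a side u such that no green subterm of C is ≻ u. The selection function selects some negative literals of each clause, subject to one restriction:

> A literal with the variable y as a green subterm is not selected if some y v̄, with v̄ nonempty, is a maximal term of the clause.

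A literal L is *maximal* in C if K ≿ L implies L ≿ K for all K in C. It is *strictly maximal* if, in addition, it occurs only once.

> **Amendment 1.** In the nonstrict test, L also counts as maximal in C if Lθ is a largest literal of Cθ for some grounding θ.

This changes nothing when ≿ is ⪰, as in the implementation described in [1].

A literal L is *(strictly) eligible* in C for σ if it is selected, or if nothing is selected in C and Lσ is (strictly) maximal in Cσ.

CSU(s,t) is a fixed complete set of idempotent unifiers. Thus every unifier of s and t agrees, on the variables of the inference, with some σρ where σ ∈ CSU(s,t).

### Rules

Premises are renamed apart, and the last is the *main* premise. Eligibility always refers to σ. The first two rules have premises D = D′ ∨ t ≈ t′ and C = C′ ∨ s⟨u⟩ ≐ s′.

- **Sup** infers (D′ ∨ C′ ∨ s⟨t′⟩ ≐ s′)σ for σ ∈ CSU(t,u). The term u is neither fluid nor a deep variable of C. If u is a variable, the variable condition below must hold.
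- **FluidSup** infers (D′ ∨ C′ ∨ s⟨z t′⟩ ≐ s′)σ for fresh z and σ ∈ CSU(z t, u) with (z t)σ ≠ (z t′)σ. The term u is fluid or a deep variable of C.

In both rules, none of t′σ ≿ tσ, s′σ ≿ s⟨u⟩σ and Dσ ≿ Cσ may hold. Both displayed literals must be eligible, strictly so if positive.

- **ERes** infers C′σ from C′ ∨ u ≉ u′, where σ ∈ CSU(u,u′) and u ≉ u′ is eligible.
- **EFact** infers (C′ ∨ v ≉ v′ ∨ u ≈ v′)σ from C′ ∨ u′ ≈ v′ ∨ u ≈ v, where σ ∈ CSU(u,u′), u ≈ v is eligible, and vσ ≿ uσ does not hold.
- **ArgCong** infers C′σ ∨ sσ x̄ ≈ s′σ x̄ from C′ ∨ s ≈ s′, where s ≈ s′ is strictly eligible. Here x̄ is a nonempty tuple of distinct fresh variables, and σ is the most general type substitution making the conclusion well typed.
- **Ext** infers y (diff y z) ≉ z (diff y z) ∨ y ≈ z from no premises.

The *variable condition*, for u = y, requires a grounding ρ with tσρ ≻ t′σρ such that

(a) Cσρ ≺ C{y↦t′}σρ.

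> **Amendment 2.** The following is accepted as an alternative to (a).
>
> (b) The literal s⟨y⟩ ≐ s′ is positive, and s⟨y⟩σρ equals (t v̄)σρ or (t′ v̄)σρ for some maximal term y v̄ of C with v̄ nonempty.

Both amendments relax only order restrictions, so they do not affect soundness.

### Redundancy

Read ground terms as first-order terms: f u₁…uₙ becomes fₙ(u₁,…,uₙ), and each λ-expression becomes a constant. Subterms in this reading are exactly the green subterms. Write ⊨₁ for the resulting first-order entailment. For a set M of ground clauses, let

Red(M) = { E ground : {B ∈ M : B ≺ E} ⊨₁ E }.

A selection on ground clauses is *admissible* if each ground clause inherits its selected literals from some clause of which it is an instance. For such a selection, the *ground inferences* use ⪰ in place of ≿ and are of two kinds.

- Sup, ERes and EFact on ground clauses. Such an inference is redundant w.r.t. M if a premise is in Red(M), or if the clauses of M below the main premise entail the conclusion under ⊨₁.
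- ArgCong on ground clauses, with ground terms in place of x̄, and the ground instances of Ext. Such an inference is redundant w.r.t. M if its conclusion is in M ∪ Red(M).

An inference is *redundant* w.r.t. N if, for every admissible selection, all ground inferences that are instances of it are redundant w.r.t. 𝒢(N). An instance arises by applying one substitution to the premises and the conclusion.

Fix a well-founded order ⊏ on clauses. A clause C is *redundant* w.r.t. N if each ground instance of C is in Red(𝒢(N)) or is an instance of some C′ ∈ N with C′ ⊏ C. All these notions of redundancy are monotone in the clause set.

A *derivation* is a finite or infinite sequence (Nᵢ) in which each clause of Nᵢ ∖ Nᵢ₊₁ is redundant w.r.t. Nᵢ₊₁. A clause is *persistent* if it belongs to all Nᵢ from some point on. The derivation is *fair* if every inference from persistent clauses is redundant w.r.t. some Nᵢ. A set N is *saturated* if the one-element derivation (N) is fair.

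**Theorem 1.** If (Nᵢ) is a fair derivation and ⊥ ∉ ⋃Nᵢ, then ⋃Nᵢ has a model. In particular:

- *Dynamic completeness.* Every fair derivation from an unsatisfiable set reaches ⊥.
- *Static completeness.* A saturated set is unsatisfiable if and only if it contains ⊥.

## 3. From a green congruence to a model

A *green congruence* is an equivalence ∼ on the ground terms of each type such that f ū ∼ f v̄ whenever f is a symbol and ū ∼ v̄ componentwise.

Call a ground equation s ≈ t *true* if s ∼ t, and extend this to ground clauses. The quotient by ∼ is a first-order interpretation, so ⊨₁ preserves truth.

**Proposition 2.** Let ∼ be a green congruence such that, for all ground terms of suitable types,

- **(Arg)** s ∼ t implies s u ∼ t u;
- **(Diff)** s (diff s t) ∼ t (diff s t) implies s ∼ t.

Then every clause set whose ground instances are all true has a model.

*Proof.* The point is to show that ∼ respects application. Define

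s ≍ t if and only if s ū ∼ t v̄ for all well-typed, possibly empty tuples ū ∼ v̄.

Since ∼ is a green congruence, d ≍ d for every ground term d headed by a symbol.

**Claim 1.** Let w be a β-normal λ-term without type variables. If θ and θ′ ground w, and xθ ≍ xθ′ for each free variable x of w, then wθ ∼ wθ′.

Induct on w. If w = h w₁…wₙ with h a symbol or variable, then hθ ≍ hθ′, and wᵢθ ∼ wᵢθ′ by induction. Hence wθ ∼ wθ′.

If w = λx.w₀, put d = diff (wθ) (wθ′). Since d ≍ d, induction gives

(wθ) d = w₀θ[x↦d] ∼ w₀θ′[x↦d] = (wθ′) d.

Now (Diff) gives wθ ∼ wθ′.

**Claim 2.** If s ∼ t, then s ≍ t.

Induct on the type. For a nonfunctional type the two relations coincide. For the type τ→υ, let u ∼ v have type τ. By induction, u ≍ v. Using (Arg), and then Claim 1 for the normal form of t x, we get

s u ∼ t u ∼ t v.

By induction at υ, s u ≍ t v. Since u ∼ v were arbitrary, s ≍ t.

**The model.** By recursion on types, define values [t] such that [s] = [t] exactly when s ∼ t. At a nonfunctional type, [t] is the ∼-class of t, regarded as an atom. At a functional type, [s] is the function [u] ↦ [s u]. This is well defined by Claim 2, and the required equivalence follows from (Arg) and (Diff).

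For each ground type τ, take the domain 𝒟(τ) = {[t] : t ground of type τ}. These domains are nonempty because of e, and pairwise disjoint by induction on types. We may therefore let a type constructor κ map 𝒟(τ₁),…,𝒟(τₙ) to 𝒟(κ(τ₁,…,τₙ)). Interpret each ground type instance f of a symbol as [f].

Given a valuation ξ and a λ-term w, choose a grounding θ with 𝒟(αθ) = ξ(α) and [xθ] = ξ(x) for the variables of w. The value [wθ] does not depend on this choice. Indeed, if x̄ lists the free term variables of w, then wθ = ((λx̄.w)θ) (x̄θ). The first factor is determined by ξ, so Claim 2 applies.

Use [wθ] as the value of w under ξ when w is a λ-expression. Structural induction then gives ⟦w⟧ξ = [wθ] for every w. The interpretation is proper, because

⟦λx.w⟧ξ([u]) = [((λx.w)θ) u] = [wθ[x↦u]] = ⟦w⟧ξ[x↦[u]].

Finally, a clause C holds under ξ exactly when the corresponding ground instance Cθ is true. ∎

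## 4. Constructing the congruence

Fix a fair derivation with ⊥ ∉ ⋃Nᵢ, and put G = 𝒢(⋃Nᵢ). Call the clauses of G ∖ Red(G) *essential*.

### 4.1 Origins

For each essential clause E, choose an *origin* (C,θ) as follows. First take a ⊏-minimal C ∈ ⋃Nᵢ having E as an instance. Then take θ with Cθ = E whose tuple of values on the term variables of C is lexicographically ≺-least.

The clause C is persistent. Deleting it would require either E ∈ Red(G) or a ⊏-smaller clause having E as an instance.

Select in E the instances of the literals selected in C. On all other ground clauses, use the given selection function. This selection is admissible.

Call a ground inference *liftable* if it is an instance of an inference from persistent clauses. By fairness and monotonicity, **every liftable inference is redundant w.r.t. G**.

**Lemma 3.** Consider a ground inference with essential premises. Rename their origins apart, and let θ be the union of their substitutions.

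1. If θ = σρ on the variables of the origins, then the origins satisfy the order and eligibility conditions for σ, except possibly the variable condition.
2. If the rule is ERes, EFact, ArgCong or Ext, the inference is liftable.

*Proof.* (1) A forbidden comparison Xσ ≿ Yσ would imply the forbidden ground comparison Xθ ⪰ Yθ. Selected literals correspond by construction. If Lθ is strictly maximal, no other literal K has Kσ ≿ Lσ or Kσ = Lσ. Nonstrict maximality transfers by Amendment 1.

(2) Ext is immediate. For ERes and EFact, θ unifies the relevant terms, so θ = σρ for some σ in their CSU. For ArgCong, θ factors as σρ through the most general type substitution, and we let ρ map x̄ to the given ground arguments. By (1), the nonground inference exists. Since σ is idempotent, σρ maps its premises and conclusion to the ground ones. ∎

### 4.2 The rewrite system

Rewrite rules are applied at green positions only. An equation is *true in* a rewrite system if its sides are convertible.

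By recursion along ≺, let R(E) be the set of rules produced by clauses below E. An essential clause E = E′ ∨ l ≈ r *produces* l → r if:

1. l ≻ r, and l ≈ r is strictly eligible in E;
2. l is irreducible by R(E);
3. E′ is false in R(E) ∪ {l → r}.

Let R be the set of all produced rules, and let ∼ be convertibility in R. This is a green congruence. From now on, unqualified "true" and "false" refer to it.

Under conditions 1 and 2, l exceeds every left side in R(E) and contains none of them as a green subterm. So R(E) ∪ {l → r} and R are terminating and confluent. In these systems, truth is decided by comparing normal forms, and normalizing t uses only rules with left side ⪯ t.

If D′ ∨ l ≈ r produces l → r, we therefore have:

**(P1)** D′ is false. Indeed, its sides are ⪯ l, while all later rules have left sides ≻ l.

**(P2)** D′ ∨ l ū ≈ r ū belongs to G ∪ Red(G) for every nonempty tuple ū of ground arguments. Indeed, this ArgCong inference is liftable by Lemma 3.

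### 4.3 There is no false clause

**Proposition 4.** Every clause in G ∪ Red(G) is true.

*Proof.* Suppose E is the least false one. It cannot follow from smaller clauses of G, so it is essential. It is also nonempty. By the definition of redundant inferences:

> (∗) A liftable Sup, ERes or EFact inference with essential premises and main premise E has a true conclusion.

Write E = E′ ∨ p ≐ q with p ⪰ q. Choose the displayed literal to be a selected one if there is any, and a largest one otherwise.

If p = q, this literal is negative, and ERes yields the false clause E′. That contradicts Lemma 3 and (∗). Hence p ≻ q.

**Step 1. Some clause D ≺ E produces a rule that reduces p.**

Suppose the literal is negative. Then p ∼ q and p ≻ q, so some rule l → r reduces p. Its producer is below E, because l ≈ r is below p ≉ q.

Suppose the literal is positive, so that nothing is selected. Then E′ has no literal p ≈ q′ with q′ ∼ q, since EFact would yield a false conclusion. In particular, p ≈ q is strictly maximal.

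Assume that p is irreducible by R(E). Since E is false, it produces nothing. So some literal of E′ is true in R′ = R(E) ∪ {p → q}, although it is false in R. The two systems have the same rules with left sides below p. This literal must therefore have p as a side, so it is p ≈ q′ with q′ ≺ q. Then q ≈ q′ is true in R′, and hence in R, which we have just excluded. This proves Step 1.

Write D = D′ ∨ l ≈ r and p = p⟨l⟩. There is a ground Sup inference from D and E with conclusion

D′ ∨ E′ ∨ p⟨r⟩ ≐ q.

This conclusion is false by (P1). By (∗), **the inference is not liftable**.

**Step 2. The rewritten position lies at or below a variable that is not deep.**

Take origins and θ as in Lemma 3. Let C = C′ ∨ s ≐ s′ be the origin clause of E, with sθ = p. Let t ≈ t′ be the literal in the origin of D with tθ = l and t′θ = r.

Follow the path to the rewritten position from the root of s, for as long as the heads are symbols. We reach a green subterm u with uθ = w⟨l⟩, where the green context w is empty or u is not headed by a symbol.

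Suppose u is fluid or a deep variable. Extend θ by z ↦ λx.w⟨x⟩. Then (z t)θ = uθ, and (z t′)θ = w⟨r⟩ ≠ (z t)θ. Factoring θ through CSU(z t, u) and using Lemma 3(1), we lift the inference to FluidSup.

Suppose u is neither fluid nor a variable. Then u is headed by a symbol, or uθ is a λ-expression. In either case w is empty. Factoring θ through CSU(t,u), we lift the inference to Sup.

Both cases are impossible, so u is a variable y that is not deep in C.

**Step 3. Lowering the value of y gives a smaller false clause.**

Put θ′ = θ[y ↦ w⟨r⟩]. Since y is not deep, each of its occurrences heads a green subterm y v̄ of C, where v̄ may be empty and does not contain y. Thus Cθ′ ∈ G arises from E by replacements at disjoint green positions:

w⟨l⟩ ā is replaced by w⟨r⟩ ā, where ā = v̄θ.

If w is nonempty, each replacement is an R-step. Then Cθ′ is false and smaller than E, a contradiction.

So w is empty. Factor θ as σρ with σ ∈ CSU(t,y). Only the variable condition can prevent lifting to Sup, so both (a) and (b) fail for ρ. Failure of (a) gives Cθ′ ⪯ E. The minimal choice of θ excludes equality, so Cθ′ ≺ E.

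It remains to show l ā ∼ r ā for each replacement, since Cθ′ is then false. This is clear for empty ā, so let ā be nonempty.

Let K be the largest literal of E, and m its larger side. We claim that l ā ≈ r ā is below K. Both its sides are ⪯ m, being green subterms of E and Cθ′ respectively. So the claim can fail only if K is positive and one of these sides equals m.

In that case y v̄ is a maximal term of C. Otherwise, some green subterm of C would exceed it under both θ and θ′, giving a green subterm above m in E or Cθ′. By the selection restriction, s ≐ s′ is not selected. Its instance is therefore K, and sθ = m. But this is condition (b), which fails. The claim follows.

The literals of D′ are also below K, because they are below l ≈ r and D ≺ E. Hence

D′ ∨ l ā ≈ r ā ≺ E.

By (P2) and the minimality of E, this clause is true. By (P1), l ā ∼ r ā. So Cθ′ is a smaller false clause, a contradiction. ∎

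### 4.4 Proof of Theorem 1

The ground instances of Ext lie in G ∪ Red(G), so they are true by Proposition 4. This gives (Diff).

For (Arg), it suffices to consider one R-step from s to t. If the step is below the root, the same rule rewrites s u to t u. If it is at the root, then s → t is produced by a clause D′ ∨ s ≈ t. By (P2) and Proposition 4, D′ ∨ s u ≈ t u is true. By (P1), s u ∼ t u.

All clauses of G are true, so Proposition 2 gives a model of ⋃Nᵢ. ∎

## 5. Neither amendment can be dropped

This section is not used in the proof. Each example is a finite unsatisfiable set that does not contain ⊥ and is saturated for the printed calculus. Each remains saturated if only the other amendment is adopted. A saturated set forms a fair derivation, so each example refutes both printed theorems. Nothing is selected in either example.

### 5.1 Without Amendment 1

Take any ≻, and let c be the least ground term. Let X ≿ Y hold exactly when Xθ ⪰ Yθ for all grounding θ. Put

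N = { x ≉ c ∨ y ≉ c }.

This set is unsatisfiable. ERes on the first literal uses σ = {x↦c} and tests maximality in c ≉ c ∨ y ≉ c. The test fails, because (y ≉ c) ≿ (c ≉ c) and not conversely. The second literal is blocked symmetrically.

Only Ext remains. Each of its ground instances has sides of two different types, and so has a side above c. It is therefore larger than the contradictory clause c ≉ c ∨ c ≉ c of 𝒢(N), and is redundant. Thus N is saturated.

The corresponding gap in [1] is the "without loss of generality" in Lemma 49. The eligible literal depends on the unifier, which in turn depends on the literal.

### 5.2 Without Amendment 2

**The order.** Take one base type ι, the required symbols e and diff, and

a, b : ι,  g : ι→ι,  h : (ι→ι)→ι,  k : ((ι→ι)→ι)→ι.

Use the derived Knuth–Bendix order of [1, Section 3.6], with ≿ equal to ⪰. It encodes λx:τ.t as lam(τ,t), uses De Bruijn symbols for bound variables, and treats type arguments as term arguments. A ground term of greater total weight is larger.

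Give diff weight 30, g weight 10, a weight 3, b weight 2, and all other symbols of the encoding weight 1. Define the following terms.

| Term | Weight |
|---|---|
| φ = λy. k (λz. z y) | 9 |
| n = φ (h g) = k (λz. z (h g)) | 17 |
| m′ = g (h φ) | 20 |
| m = g (h g) | 21 |

Put

C = x ≉ φ ∨ g (h x) ≈ a ∨ x (h g) ≈ b,

E = C{x↦g} = g ≉ φ ∨ m ≈ a ∨ m ≈ b.

**The clause set.** Call λx.t *vacuous* if x is not free in t. Consider the ground rules

g → φ,  n → b,  g u → φ u for each u not containing g.

Apply them at the root and, recursively, in arguments of symbols and bodies of vacuous abstractions. They decrease weight and have no overlaps, so normal forms are unique. In this example, truth refers to the resulting green congruence.

The terms a, b and m have distinct normal forms, so E is false. Every other ground instance of C is true: only g and φ are equivalent to φ, and C{x↦φ} contains n ≈ b.

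Let S be the finite set of true ground unit clauses below E, and put N = S ∪ {C}. The set S contains g ≈ φ, m′ ≉ a and m′ ≉ b. These contradict E, even under ⊨₁. So N is unsatisfiable, and every ground clause above E is in Red(𝒢(N)). Every true ground clause below E is in S or is redundant through a true literal.

We check that N is saturated by considering all ground inferences from 𝒢(N).

**Ext.** If both functions are vacuous abstractions, the instance is true. Otherwise it contains diff and lies above E. In both cases the inference is redundant.

**ArgCong.** The premise must be a functional equation in S. Its sides are identical, or have the same head symbol and equivalent arguments, or are vacuous abstractions with equivalent bodies, or are g and φ.

By induction on the number of new arguments, the conclusion is true unless it is g u ≈ φ u with g occurring in u. If u = h g, this is m ≈ n, which lies above E. Every other such u has weight at least 12, so again the conclusion lies above E. The inference is always redundant.

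**Sup, ERes and EFact.** We need only consider nonredundant premises, and these lie in S ∪ {E}. An inference within S yields a true unit clause smaller than its main premise, so it is redundant. ERes does not apply to E. The EFact conclusion from E follows from a ≉ b ∈ S.

A Sup inference into E uses some t ≈ t′ ∈ S, where t is g, h g or m. In the last two cases that premise is redundant. It follows from g ≈ φ and from the smaller member h φ ≈ t′ or m′ ≈ t′ of S.

This leaves one ground inference, from g ≈ φ and E, with conclusion

g ≉ φ ∨ g (h φ) ≈ a ∨ m ≈ b.

It is not an instance of any printed inference from N.

- Sup would have to act at x. This violates condition (a), since C{x↦φ} ≺ E.
- FluidSup can act only at x (h g), because x is not deep. Its conclusion retains an instance of x ≉ φ ∨ g (h x) ≈ a. To match the displayed conclusion, x would have to become both g and φ.

Thus N is saturated for the printed calculus.

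The corresponding gap in [1] is the last paragraph of the proof of Lemma 52. It concludes that x v̄ is not maximal because it differs from the side being rewritten. Here g (h x) and x (h g) differ but have the same instance m. Condition (b) covers this case.
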